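\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Per}{Per}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Faber--Krahn inequalities for isotropic random walks]{Faber--Krahn inequalities for isotropic random walks and the grasshopper problem with several jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A walker starts at a uniform point of a set $\Omega\subset\R^d$, $d\geq2$, and makes unit jumps in independent uniform directions. We show that, among sets of a given large volume, only the ball maximizes the probability of staying in $\Omega$ for $N$ jumps, simultaneously for all $N\geq 2$. The same is true of the mean exit time and of the principal eigenvalue. This solves, for short jumps, the grasshopper problems with several jumps posed by Goulko and Kent, who showed that for one jump the disc is never optimal. The results extend to a class of isotropic step laws with no monotonicity assumption.
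\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$ and let $\nu$ be a rotation invariant probability measure on $\R^d$, with bounded support and no atom at $0$. Take independent steps $\xi,\xi_1,\xi_2,\dots$ of law $\nu$, and put $X_0=0$, $X_j=\xi_1+\dots+\xi_j$. We choose the unit of length so that $\operatorname{ess\,sup}|\xi|=1$; short jumps then correspond to large sets. The basic example is Pearson's walk, where $|\xi|=1$. For a measurable set $\Omega$ with $0<|\Omega|<\infty$, the free walk and the walk killed outside $\Omega$ have the transition operators
\[
Tf(x)=\EE f(x+\xi),\qquad T_\Omega=\one_\Omega T\one_\Omega .
\]
Both are self-adjoint on $L^2$, and $T_\Omega$ is compact because $\hat\nu$ vanishes at infinity. Define
\begin{equation}
\begin{gathered}
P_N(\Omega)=\frac{\<\one_\Omega,T_\Omega^N\one_\Omega\>}{|\Omega|},\qquad
\tilde P_N(\Omega)=\frac{\<\one_\Omega,T^N\one_\Omega\>}{|\Omega|},\\
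\cT(\Omega)=\sum_{N\geq0}P_N(\Omega),\qquad \lambda(\Omega)=\|T_\Omega\|.
\end{gathered}
\end{equation}
For a walk started uniformly in $\Omega$, $P_N$ is the probability of being in $\Omega$ after each of the first $N$ jumps, $\tilde P_N$ is the probability of being there after the $N$-th jump, and $\cT$ is the mean exit time. The number $1-\lambda(\Omega)$ is the first Dirichlet eigenvalue of $1-T$.

We ask which sets of a given volume maximize these quantities. If $\nu$ has a radially nonincreasing density, balls do, by the inequalities of Riesz and of Brascamp, Lieb and Luttinger \cite{BLL}; see \cite{BSP} for the corresponding Faber--Krahn inequality. For other laws, symmetrization changes the walk as well as the set \cite{BM}, and balls can fail to be optimal at every scale. Maximizing $P_1$ for Pearson's walk is the \emph{grasshopper problem} of Goulko and Kent \cite{GK}, who showed that in the plane the disc is never a solution. Llamas, Kent-Dobias, Chen, Kent and Goulko \cite{LKCKG} traced this to boundary oscillations whose wavelength is the jump length. They also showed that flat interfaces are linearly stable for $d\geq3$, and found balls numerically for $d=3$ and short jumps. Related problems on the sphere and on the integers are studied in \cite{LCKPG} and \cite{O}. The maximization of $P_N$ and of $\tilde P_N$ for $N\geq2$ was proposed in \cite{GK}. As far as we know, no maximizer was known for these problems, or for $\cT$ and $\lambda$, in the case of Pearson's walk.

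For statements which are uniform in $N$ we need one more hypothesis.\\

\noindent\textbf{Regular steps.} We call $\nu$ \emph{regular} if there are $a,C>0$ such that
\begin{equation}\label{regular}
\EE|\xi|^{-a}<\infty,\qquad \PP(|\xi|\geq1-2t)\leq C\,\PP(|\xi|\geq1-t)\quad\text{for all }t>0.
\end{equation}
This holds for Pearson's walk, for walks with finitely many jump lengths, and for the uniform law on a spherical shell.\\

We write $B_R$ for the ball of radius $R$ centred at $0$, and we identify sets which differ by a null set. Our main result is the following.

\begin{thm}\label{th:main}
Suppose that $\nu$ is regular. There is $R_0=R_0(\nu)$ such that, if $R\geq R_0$, $|\Omega|=|B_R|$ and $\Omega$ is not a ball, then:

\noindent(i) $P_N(\Omega)<P_N(B_R)$ and $\tilde P_N(\Omega)<\tilde P_N(B_R)$ for every $N\geq2$;

\noindent(ii) $\cT(\Omega)<\cT(B_R)$;

\noindent(iii) $\lambda(\Omega)<\lambda(B_R)$.

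\noindent Moreover there is $n_0=n_0(\nu)$ such that, for $N\geq n_0$, the inequality for $\tilde P_N$ holds for every $R>0$.
\end{thm}

By \cite{GK}, statement (i) is false for $N=1$ in the plane. Thus the symmetry breaking of the grasshopper problem with short jumps disappears at the second jump. Some lower bound on $R$ is also needed, since $T_{B_R}=0$ for Pearson's walk when $R<1/2$. Our $R_0$ comes from a compactness argument and is not explicit, and we do not determine the maximizers of $P_N$, $\cT$ or $\lambda$ for $R<R_0$.

Theorem \ref{th:main} is deduced from a rearrangement inequality for a fixed number of steps, which does not use \eqref{regular}.

\begin{thm}\label{th:finite}
Fix $n\geq2$ and $\kappa>0$. Consider sets $A,A'\subset\Omega$ with
\[
|\Omega|=|B_R|,\qquad |A|=|B_{R-\alpha}|,\qquad |A'|=|B_{R-\beta}|,\qquad \alpha,\beta\in[0,n-1],
\]
and let $\cP(\Omega,A,A')$ be one of the functionals
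\begin{equation}\label{functionals}
\<\one_A+\kappa\one_\Omega,T_\Omega^n\one_{A'}\>,\qquad
\<\one_\Omega,T^n\one_\Omega\>,\qquad
\<\one_\Omega,(T_\Omega+T_\Omega^2)\one_\Omega\>,
\end{equation}
where $A=A'=\Omega$ in the last two. There is $R_1=R_1(\nu,n,\kappa)$ such that, for $R\geq R_1$,
\[
\cP(\Omega,A,A')\leq\cP(B_R,B_{R-\alpha},B_{R-\beta}),
\]
with equality only if $\Omega,A,A'$ are concentric balls.
\end{thm}

To prove this, we keep, among the constraints imposed on a path, only the one at its outermost point with respect to a foliation. This is a version for paths of the calibrations of Cabr\'e \cite{Ca} and Pagliari \cite{Pa} for nonlocal perimeters. The error made controls the decay and the regularity of a competitor, and this gives compactness. We then use the spectral gap of the limiting differential operator. The scheme of a priori estimates, compactness and limiting spectrum is the one applied to eigenfunctions of ball walks in \cite{LM,GM}. The limiting operator here is the one in Fuglede's treatment of nearly spherical sets \cite{Fu}; see also Christ \cite{Ch} for a perturbative analysis of the Riesz inequality.

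We use three published results. Write $^*$ for symmetric decreasing rearrangement. The Riesz inequality \cite[Theorem 3.7]{LL} states that $\<f,k*g\>\leq\<f^*,k^**g^*\>$ for $f,g,k\geq0$. By Burchard's theorem \cite{Bu}, it is strict when $f=g=\one_\Omega$, $k=\one_{B_t}$, $|\Omega|=|B_R|$, $0<t<2R$ and $\Omega$ is not a ball. The quantitative isoperimetric inequality \cite{FMP} states that
\begin{equation}\label{FMP}
\min_{y}\frac{|E\triangle(y+E^*)|^2}{|E|^2}\leq C_d\Big(\frac{\Per E}{\Per E^*}-1\Big).
\end{equation}

Section 2 shows that the law of $X_n$ becomes radially decreasing for large $n$. Section 3 contains the a priori estimates on sets which do at least as well as balls, and Section 4 derives Theorem \ref{th:finite} from them. In Section 5 we iterate over blocks of steps and obtain Theorem \ref{th:main}.

\section{The density after many steps}

\noindent\textbf{Notation.} Given a unit vector $\e$, we write $Y'=Y-(Y\cdot\e)\e$ for $Y\in\R^d$.

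\begin{prop}\label{prop:monotone}
If $\nu$ is regular, there is $n_0\geq2$ such that, for $n\geq n_0$, $X_n$ has a continuous radial density $p_n$ which is strictly decreasing in $|x|$ for $|x|<n$ and vanishes for $|x|\geq n$.
\end{prop}

\begin{proof}
We use Cram\'er's tilting. For $\theta\geq0$ let $\PP_\theta$ be the law obtained by weighting each step by $\exp(\theta\,\xi\cdot\e)$ and normalizing. Put $\bar\theta=\max(1,\theta)$ and $Z=\bar\theta(\xi\cdot\e-1)\e+\bar\theta^{1/2}\xi'$. We claim that for some $b>0$, uniformly in $\theta$,
\begin{equation}\label{tilt}
\EE_\theta|Z|^3\leq C,\qquad |\EE_\theta e^{i\zeta\cdot Z}|\leq C|\zeta|^{-b}.
\end{equation}

Write $\xi=\ell\omega$ with $\ell=|\xi|$, and let $V(t)=\PP(\xi\cdot\e\geq1-t)$. For $0<t<1$, $V(t)$ lies between $c\,t^{(d-1)/2}\PP(\ell\geq1-t/2)$ and $Ct^{(d-1)/2}\PP(\ell\geq1-t)$. By \eqref{regular}, $V(st)\leq Cs^CV(t)$ for $s\geq1$. Hence, for $\theta\geq1$ and $s\geq 0$,
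\[
\PP_\theta\big(s\leq\theta(1-\xi\cdot\e)\leq s+1\big)\leq e^{1-s}\frac{V((s+1)/\theta)}{V(1/\theta)}\leq Ce^{-s}(s+1)^C .
\]
Since $|\xi'|^2\leq2(1-\xi\cdot\e)$, the first bound in \eqref{tilt} follows. It is trivial for $\theta\leq1$.

Given $\ell$, the direction $\omega$ has a density proportional to $\exp(t\,\omega\cdot\e)$, with $t=\theta\ell$. Let $\varphi$ be the characteristic function of $\bar t(\omega\cdot\e)\e+\bar t^{1/2}\omega'$, where $\bar t=\max(1,t)$. We show that $|\varphi(\zeta)|\leq C|\zeta|^{-1/2}$. For $t\leq1$ this is stationary phase. For $t\geq1$ we have $\varphi(\zeta)=\Phi(z)/\Phi(t)$, where $\Phi(z)=z^{1-d/2}I_{d/2-1}(z)$ and $z^2=t^2(1+i\zeta\cdot\e)^2-t|\zeta'|^2$. The Bessel asymptotics give
\[
|\Phi(z)|\leq C(1+|z|)^{-\frac{d-1}2}e^{|\operatorname{Re}z|},\qquad \Phi(t)\geq c(1+t)^{-\frac{d-1}2}e^t .
\]
Write $z=t(u+iv)$ with $u\geq0$. Then $uv=\zeta\cdot\e$ and $t(1-u^2)(1+v^2)=|\zeta'|^2$. So $u\leq1$ and $|\zeta|^2\leq(1+v^2)(1+2t(1-u))$. Treating $u\geq1/2$ and $u<1/2$ separately, we find $(1+t)/(1+|z|)\leq C(1+t(1-u))(1+v^2)^{-1/2}$. Therefore
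\[
|\varphi(\zeta)|\leq C(1+v^2)^{-1/4}e^{-t(1-u)/2}\leq C|\zeta|^{-1/2}.
\]
Up to a translation, $Z$ is obtained from the vector above by multiplying its two components by factors at least $\ell$. With $b=\min(a,1/2)$, this gives $|\EE_\theta e^{i\zeta\cdot Z}|\leq C|\zeta|^{-b}\EE_\theta\ell^{-b}$. The tilt weights $\ell$ by an increasing function, so $\EE_\theta\ell^{-b}\leq\EE\ell^{-b}$, and \eqref{tilt} is proved.

Every characteristic function satisfies $1-|\varphi(2\zeta)|^2\leq4(1-|\varphi(\zeta)|^2)$. Thus \eqref{tilt} implies $|\EE_\theta e^{i\zeta\cdot Z}|\leq1-c\min(1,|\zeta|^2)$, and the covariance of $Z$ is bounded above and below. Let $g_{n,\theta}$ be the density of the centred sum of $n$ copies of $Z$, divided by $\sqrt n$. By Fourier inversion it exists for large $n$, and it differs from the centred Gaussian density of the same covariance by $o(1)$ in $C^2$, uniformly in $\theta$.

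Since $g_{n,0}$ is even, this shows that $\partial_rp_n(r\e)<0$ for $0<r\leq\sqrt n$. For $\sqrt n<r<n$, choose $\theta$ with $n\EE_\theta(\xi\cdot\e)=r$. The $\theta$-derivative of $\EE_\theta(\xi\cdot\e)$ is a variance, hence at most $1$, so $\theta\geq n^{-1/2}$. Undoing the tilt, we get
\[
\partial_r\log p_n(r\e)=-\theta+\bar\theta n^{-1/2}\,\partial_\e\log g_{n,\theta}(0)=-\theta+o(\bar\theta n^{-1/2})<0 .\qedhere
\]
\end{proof}

\section{Analysis of competitors}

A \emph{chain} of length $n\geq1$ consists of an index set $I$ with $\{0,n\}\subset I\subset\{0,\dots,n\}$, and of \emph{depths} $\alpha_j\in[0,n-1]$, $j\in I$, such that $\alpha_j=0$ for $0<j<n$. For a family of sets $E=(E_j)_{j\in I}$ put
\[
\Lambda(E)=\int_{\R^d}\EE\prod_{j\in I}\one_{E_j}(x+X_j)\,dx .
\]
Each functional in \eqref{functionals} is a combination of at most two such terms, with fixed positive weights. The sets $E_j$ are taken among $\Omega,A,A'$, which have depths $0,\alpha,\beta$. We call $\Omega,A'$ \emph{partners}, and likewise $A,A'$. Two partners are always the end sets $E_0,E_n$ of one of these chains, of length at least $2$. Nothing else about \eqref{functionals} will be used.

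\subsection{Preliminary estimates}
The first lemma is the point at which a single step would not be enough.

\begin{lem}\label{lem:bridge}
Let $n\geq2$ and $\cY=\{Y:\ 1.1\leq|Y'|\leq1.2,\ |Y\cdot\e|\leq n-1\}$. Every $Y\in\cY$ is the endpoint of a path from $0$ with $n$ unit steps, whose intermediate points $y$ satisfy $y\cdot\e<\max(0,Y\cdot\e)$. Moreover, for some $\eta_0>0$, the law of $X_n$ on the event
\begin{equation}\label{low}
X_i\cdot\e\leq\max(0,X_n\cdot\e)-\eta_0\quad\text{for }0<i<n
\end{equation}
is at least $\eta_0$ times Lebesgue measure on the $\eta_0$-neighbourhood of $\cY$.
\end{lem}

\begin{proof}
Regard $\e$ as pointing upwards. Since $1<|Y|<n$, there is a nondegenerate triangle with base $[0,Y]$ and other sides of lengths $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$. Place it in the vertical plane through the base, below the line of the base, with the side $\lceil n/2\rceil$ at the higher endpoint. The angle at that endpoint is acute and the base is not vertical, so the apex is strictly lower than that endpoint. The two sides form the required path.

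The two directions used are not parallel. Hence $(\omega_i)\mapsto\sum\ell_i\omega_i$ is a submersion from $(S^{d-1})^n$ to $\R^d$ near this path, uniformly for lengths $\ell_i$ close to $1$. Such lengths have positive probability. This gives the second statement near $Y$, and we conclude by compactness of $\cY$.
\end{proof}

Fix a chain and $j\in I$, and put $Y_i=X_i-X_j$, $c_i=\alpha_j-\alpha_i$. For large $r$ and a small quadratic form $S$ on $\e^\perp$, define
\[
Q_j(r,S)=\PP\big(|r\e+Y_i|-r+S[Y_i']<c_i\ \text{ for all }i\in I\setminus\{j\}\big).
\]
When $r=\infty$, we read $Y_i\cdot\e$ for $|r\e+Y_i|-r$. Thus $\bar q_j:=Q_j(\infty,0)$ is the probability that $j$ maximizes $X_j\cdot\e+\alpha_j$, and $\sum\bar q_j=1$. The events on which all steps satisfy $\pm\xi_i\cdot\e>1-1/n$ show that
\begin{equation}\label{ends}
\bar q_0\geq c,\qquad\bar q_n\geq c,
\end{equation}
uniformly in the depths.

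\begin{lem}\label{lem:curvature}
(i) For large $r_1,r_2\leq\infty$ we have $|Q_j(r_1,0)-Q_j(r_2,0)|\leq C|r_1^{-1}-r_2^{-1}|$, uniformly in the depths.

\noindent(ii) If $r\to\infty$, $S\to0$ and the depths converge, then
\[
Q_j(r,S)-Q_j(r,0)=-\gamma_j\tr S+o(|S|),
\]
where $\gamma_j\geq0$ depends only on $\nu$, $I$ and the limiting depths. If $n\geq2$, then $\gamma_0>0$.
\end{lem}

\begin{proof}
Fix $i\neq j$ and write $Y_i=\ell(t\e+\sqrt{1-t^2}\,w)$, with $\ell=|Y_i|$ and $w$ a unit vector of $\e^\perp$. The variables $\ell,t,w$ are independent, $w$ is uniform, and $t$ has a density $\pi(t)\leq C(1-t^2)^{-1/2}$ which is continuous and positive on $(-1,1)$. With $\tau=c_i/\ell$, taking the difference of squares gives
\begin{equation}\label{threshold}
|r\e+Y_i|-r-c_i=\ell(t-t_r)(1+O(1/r)),\qquad t_r=\tau-\frac{\ell}{2r}(1-\tau^2).
\end{equation}
If $|\tau|\geq1$, the sign of the left side almost surely does not depend on $r$. If $|\tau|<1$, then $1-t^2$ is comparable to $1-\tau^2$ between $t_{r_1}$ and $t_{r_2}$, so this interval has probability at most $C|r_1^{-1}-r_2^{-1}|$. Summing over $i$ proves (i).

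For (ii), we may assume that $S/|S|\to\bar S$. Switch on the perturbation in one inequality at a time, and consider the change caused by the $i$-th. Let $g_{t,w}$ be the rotation in the plane of $\e,w$ which sends $\e$ to $t\e+\sqrt{1-t^2}\,w$, and put $Z_l=g_{t,w}^{-1}Y_l$. By isotropy, $Z=(Z_l)$ is independent of $(t,w)$, and its law is invariant under the orthogonal group of $\e^\perp$. We fix $(Z,w)$ and integrate in $t$.

By \eqref{threshold}, the perturbed inequality is
\[
t-t_r<-\ell(1-t^2)S[w](1+O(1/r)).
\]
It can disagree with $t<t_r$ only if $|t-t_r|\leq C|S|(1-t^2)$, and this has probability at most $C|S|(1-t_r^2)_+^{1/2}$. So the conditional change, divided by $|S|$, is bounded. Let $c_l$ and $\tau$ now denote limiting values. The quotient tends to $0$ if $|\tau|\geq1$. If $|\tau|<1$, it tends to
\begin{equation}\label{tie}
-\ell(1-\tau^2)\pi(\tau)\,\bar S[w]\;\one\{g_{\tau,w}Z_l\cdot\e<c_l\text{ for all }l\in I\setminus\{i,j\}\},
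\end{equation}
provided that $g_{\tau,w}Z_l\cdot\e\neq c_l$ for all these $l$.

This proviso holds almost surely. Indeed $g_{\tau,w}Z_l\cdot\e=\tau Z_l\cdot\e-\sqrt{1-\tau^2}\,Z_l\cdot w$, and $Z_l'\neq0$ almost surely, so for $d\geq3$ this variable has no atom given $Z$. For $d=2$, equality gives a unit vector whose products with $Y_i,Y_l$ are $c_i,c_l$, and hence
\[
\det(Y_i,Y_l)^2=|c_iY_l-c_lY_i|^2 .
\]
Given the step lengths, this is an analytic equation in the step angles. It is not an identity. To see this, order the indices $i,j,l$, give one direction to all steps between the first two, and give another, at angle $\vartheta$, to all steps between the last two. The left side is then a positive multiple of $\sin^2\vartheta$, while the right side is affine in $\cos\vartheta$. So the equation has probability zero.

The $Z$-average of the coefficient of $\bar S[w]$ in \eqref{tie} does not depend on $w$, and $\EE\bar S[w]=\tr\bar S/(d-1)$. Dominated convergence gives the expansion, with $\gamma_j\geq0$.

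Finally let $n\geq2$, $j=0$, $i=n$, and take $Y\in\cY$ with $Y\cdot\e=c_n$. The intermediate points of the path in Lemma \ref{lem:bridge} have height less than $\max(0,c_n)\leq\alpha_0=c_l$. So the coefficient in \eqref{tie} is nonzero for all nearby paths, and $\gamma_0>0$.
\end{proof}

\subsection{Localisation near a ball}
Until the end of Section 4 we suppose that Theorem \ref{th:finite} is false. There is then a sequence $R\to\infty$, and there are triples $(\Omega,A,A')$, which are not concentric balls, with
\begin{equation}\label{contra}
\cP(\Omega,A,A')\geq\cP(B_R,B_{R-\alpha},B_{R-\beta}).
\end{equation}
We omit the index of the sequence and assume that $\alpha,\beta$ converge. All limits refer to this sequence, and all estimates are for $R$ large.

\begin{lem}\label{lem:near}
After translating the sets, we have $\int_\Omega x/|x|\,dx=0$ and $|\Omega\triangle B_R|=o(R^d)$.
\end{lem}

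\begin{proof}
Consider one of the chains. Let $J$ maximize $h_j=X_j\cdot\e+\alpha_j$, and put $b=\EE(X_J\cdot\e)$. By \eqref{ends},
\[
b=\EE\Big(\max_jh_j-\sum_j\bar q_jh_j\Big)\geq c\,\EE|h_n-h_0|\geq c'>0 .
\]
The set $\bigcap_j(B_{R-\alpha_j}-X_j)$ has radial function $R-\max_j(X_j\cdot\omega+\alpha_j)+O(1/R)$. Therefore
\begin{equation}\label{ballvalue}
\Lambda\big((B_{R-\alpha_j})_j\big)=\sum_j\bar q_j|E_j|-b\Per B_R+O(R^{d-2}).
\end{equation}

Let $v_j$ and $v$ be the convolutions of $\one_{E_j}$ and $\one_\Omega$ with a standard mollifier at scale $L=R^{2/3}$. Jensen's inequality gives $\Lambda(E)\leq\int\EE\min_jv_j(x+X_j)\,dx$. Since $E_j\subset\Omega$ and $|\Omega\setminus E_j|=O(R^{d-1})$, the function $v_j(x+X_j)-v_j(x)-\nabla v(x)\cdot X_j$ has $L^1$ norm $O(R^dL^{-2}+R^{d-1}L^{-1})=o(R^{d-1})$. At each $x$, bound the minimum by the term $J$ defined with $\e=-\nabla v/|\nabla v|$ (any $\e$ if $\nabla v=0$). This yields
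\[
\Lambda(E)\leq\sum_j\bar q_j|E_j|-b\int|\nabla v|+o(R^{d-1}).
\]
Summing over the chains and using \eqref{contra} and \eqref{ballvalue}, we get
\begin{equation}\label{TV}
\int|\nabla v|\leq(1+o(1))\Per B_R .
\end{equation}

Every chain satisfies $\Lambda(E)\leq|\Omega|$. By \eqref{contra} and \eqref{ballvalue}, every chain then satisfies $\Lambda(E)\geq|\Omega|-CR^{d-1}$. Hence $g(y)=|\Omega\triangle(\Omega+y)|$ obeys $\EE g(X_n)\leq CR^{d-1}$ for some $n\geq2$. By Lemma \ref{lem:bridge}, the mean of $g$ over a fixed ball is $O(R^{d-1})$. As $g$ is even and subadditive, $g(y)\leq C(1+|y|)R^{d-1}$ for all $y$. Thus $\|v-\one_\Omega\|_1\leq CR^{d-1/3}$.

By \eqref{TV} and the coarea formula, some set $\{v>t\}$ with $R^{-1/6}\leq t\leq1-R^{-1/6}$ has perimeter at most $(1+o(1))\Per B_R$. It differs from $\Omega$ by measure $O(R^{d-1/6})$. So \eqref{FMP} gives $|\Omega\triangle(y+B_R)|=o(R^d)$ for some $y$.

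Finally, put the origin at a minimum of the coercive $C^1$ function $p\mapsto\int_\Omega(|x-p|-|x|)\,dx$. Then $\int_\Omega x/|x|\,dx=0$. Hence $\int_{y+B_R}x/|x|\,dx=o(R^d)$, which forces $y=o(R)$.
\end{proof}

We measure the distance to the balls by the number $\sigma$ defined by
\begin{equation}\label{sigma}
\sigma^2R^{d-1}=\sum_{F=\Omega,A,A'}\int_{F\triangle B_{R-\alpha_F}}\min\big(\big||x|-R+\alpha_F\big|,R\big)\,dx,
\end{equation}
where $\alpha_F$ is the depth of $F$. We have $\sigma>0$ and, by Lemma \ref{lem:near}, $\sigma=o(R)$. It may be much smaller or much larger than the jump length.

\subsection{Calibration}
Fix $\psi\in C^\infty(S^{d-1})$ and set
\[
\rho(x)=\max_{|\omega|=1}\big(x\cdot\omega-R-\sigma\psi(\omega)\big).
\]
Everywhere, $\rho=|x|-R+O(\sigma)$. For $R/3\leq|x|\leq3R$ the maximizer is unique and nondegenerate, because $\sigma/R\to0$. By the implicit function theorem, $\rho$ is smooth there and
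\begin{equation}\label{rho}
\rho(x)=|x|-R-\sigma\psi(x/|x|)+O(\sigma^2/R),
\end{equation}
where each derivative of the remainder gains a factor $R^{-1}$. The maximizer is the unit vector $\nabla\rho(x)$, and it does not change when $x$ moves in that direction.

Let $\chi$ be a radial function with values in $[0,1]$ and Lipschitz constant $O(1/R)$. We take it equal to $1$ on $\{3R/4\leq|x|\leq3R/2\}$ and supported in $\{R/2\leq|x|\leq2R\}$. Consider a chain, and paths $x_j=x+X_j$ under the measure $dx\,d\PP$. Let $J$ be the first index in $I$ which maximizes $\rho(x_j)+\alpha_j$. Put
\[
\zeta_j=\chi(x_0)\one_{\{J=j\}}+(1-\chi(x_0))\bar q_j,\qquad q_j(y)=\EE(\zeta_j\mid x_j=y),
\]
where the conditioning means that $x_i=y+X_i-X_j$ for all $i$. The $\zeta_j$ are nonnegative with sum $1$, so the integrand in
\[
D^\psi(E)=\int\EE\Big(\sum_j\zeta_j\one_{E_j}(x_j)-\prod_j\one_{E_j}(x_j)\Big)dx
\]
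is nonnegative. It vanishes for the sets $K^\psi_j=\{\rho+\alpha_j<0\}$, since all the indicators agree where $\chi(x_0)<1$. Note that $K_j^0=B_{R-\alpha_j}$.

Introduce the multipliers $\mu_j=Q_j(R-\alpha_j,0)$ and the Lagrangian
\[
\cL(E)=\sum_j\mu_j|E_j|-\Lambda(E),
\]
which do not depend on $\psi$. Since $\Lambda(E)=\sum_j\int_{E_j}q_j-D^\psi(E)$, all families of sets of finite measure satisfy
\begin{equation}\label{calibration}
\cL(E)-\cL(K^\psi)=D^\psi(E)-\sum_j\int\big(\one_{E_j}-\one_{K_j^\psi}\big)(q_j-\mu_j).
\end{equation}
The next lemma brings in the operator $\cJ=-\Delta_{S^{d-1}}-(d-1)$.

\begin{lem}\label{lem:symbol}
There is $C$, independent of $\psi$, such that, uniformly in $x\neq0$,
\[
\Big|q_j(x)-\mu_j+\frac{\gamma_j\sigma}{2R^2}\,\cJ\psi(x/|x|)\Big|\leq\frac C{R^2}\min\big(|\rho(x)+\alpha_j|,R\big)+o\Big(\frac\sigma{R^2}\Big).
\]
The last term may depend on $\psi$, and it is absent when $\psi=0$.
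\end{lem}

\begin{proof}
Let $x$ be within a bounded distance of the support of $\chi$. Put $\e=\nabla\rho(x)$ and $r=R+\rho(x)$, so that $|x-r\e|=O(\sigma)$. Let $S_x$ be the Hessian of $\rho$ at $x$ minus the Hessian of $|\cdot|$ at $r\e$. Both Hessians annihilate $\e$. From \eqref{rho} we get $S_x=O(\sigma R^{-2})$ and
\begin{equation}\label{trace}
\tr S_x=\Delta\rho(x)-\frac{d-1}{r}=\frac{\sigma}{|x|^2}\cJ\psi(x/|x|)+O(\sigma^2R^{-3}).
\end{equation}
The difference of the Hessians changes by $O(\sigma R^{-3})$ if $x$ and $r\e$ are moved by the same bounded vector. Both functions have the constant gradient $\e$ along the lines of direction $\e$ through these points. Given a bounded $Y$, move first by $(Y\cdot\e)\e$ and then apply Taylor's formula in the direction $Y'$. This gives
\[
\rho(x+Y)-\rho(x)=|r\e+Y|-r+\tfrac12S_x[Y']+O(\sigma R^{-3}|Y'|^2).
\]
So $\PP(J=j\mid x_j=x)$ lies between the two numbers $Q_j(r,\frac12S_x\pm C_\psi\sigma R^{-3}\mathrm{Id})$. By Lemma \ref{lem:curvature}(ii) and \eqref{trace},
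\begin{equation}\label{PJ}
\PP(J=j\mid x_j=x)=Q_j(r,0)-\frac{\gamma_j\sigma}{2|x|^2}\cJ\psi(x/|x|)+o(\sigma R^{-2}).
\end{equation}
For $\psi=0$ this probability is exactly $Q_j(|x|,0)$.

By \eqref{PJ}, Lemma \ref{lem:curvature}(i) and the Lipschitz bound on $\chi$, we have $|q_j-\mu_j|\leq C/R$ on $\R^d$. This proves the lemma where $||x|-R|\geq R/8$. Elsewhere $\chi(x_0)=1$, so $q_j(x)$ is given by \eqref{PJ}, and $|Q_j(r,0)-\mu_j|\leq CR^{-2}|\rho(x)+\alpha_j|$. Replacing $|x|$ by $R$ in \eqref{PJ} costs at most $C_\psi\sigma R^{-3}(|\rho(x)+\alpha_j|+\sigma+1)$, which is within the stated bound since $\sigma=o(R)$.
\end{proof}

Take $\psi=0$ in \eqref{calibration} and sum over the chains with their weights. The sum of the left sides is at most $0$, by \eqref{contra} and the volume constraints. So Lemma \ref{lem:symbol} and \eqref{sigma} show that every chain satisfies
\begin{equation}\label{Dsmall}
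D^0(E)\leq C\sigma^2R^{d-3}.
\end{equation}

\subsection{Decay and regularity}
To compare sets of different depths, we put
\[
\Theta_s(x)=x-\frac{s\,x}{\max(|x|,R/4)},\qquad \hat F=\Theta_{\alpha_F}^{-1}(F)\quad\text{for }F=\Omega,A,A'.
\]
For bounded $s$, the map $\Theta_s-\mathrm{id}$ has Lipschitz constant $O(1/R)$, and $\Theta_s(B_R)=B_{R-s}$. For a small fixed $\eta\in(0,1/10)$, let $\cG$ be the set of pairs $(x,y)$ such that $1.1<|x-y|<1.2$ and such that either $0<|y|-|x|<\eta$ or $|x|<\eta R$.

\begin{lem}\label{lem:inversions}
If $\eta$ is small enough, then for partners $F,G$, taken in either order,
\[
\big|\{(x,y)\in\cG:\ x\notin\hat F,\ y\in\hat G\}\big|\leq C\sigma^2R^{d-3}.
\]
\end{lem}

\begin{proof}
Use a chain of length $n\geq2$ whose end sets are $F$ and $G$, and take $\psi=0$. Suppose first that $F=E_0$ and $G=E_n$. Given a pair $(x,y)$ in the above set, consider the paths with $x_0=\Theta_{\alpha_0}(x)$ and $x_n=\Theta_{\alpha_n}(y)$. For them $x_0\notin E_0$ and $x_n\in E_n$, so the integrand of $D^0$ is at least $\zeta_n$. Also
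\[
x_n-x_0=y-x+\frac{(\alpha_0-\alpha_n)\,x}{\max(|x|,R/4)}+O(1/R).
\]
Choose $\e\perp y-x$ if $|x|<\eta R$, and $\e=x/|x|$ otherwise. In both cases $x_n-x_0$ is within $C\eta$ of $\cY$. For small $\eta$, Lemma \ref{lem:bridge} shows that the paths satisfying \eqref{low} give density at least $\eta_0$ to the pair $(x_0,x_n)$.

On these paths $\zeta_n\geq\bar q_n$. This is clear if $\chi(x_0)=0$. Otherwise $|x_0|\geq R/2$, and \eqref{low} gives $|x_i|<\max(|x_0|,|x_n|)$ for $0<i<n$. Since $|x_0|+\alpha_0=|x|<|y|=|x_n|+\alpha_n$, we then have $J=n$. The estimate now follows from \eqref{ends} and \eqref{Dsmall}. If $F=E_n$ and $G=E_0$, argue in the same way with $x_0=\Theta_{\alpha_0}(y)$, $x_n=\Theta_{\alpha_n}(x)$ and $\zeta_0$.
\end{proof}

By concatenating about $\delta R$ pairs of $\cG$, we turn this into estimates at the macroscopic scale $\delta R$. The first one concerns the region far from the sphere.

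\begin{lem}\label{lem:decay}
For each $\eps>0$ and $F=\Omega,A,A'$, the set $V=(\hat F\triangle B_R)\cap\{||x|-R|>\eps R\}$ has measure $o(\sigma^2R^{d-2})$.
\end{lem}

\begin{proof}
Fix $\delta>0$, small compared with $\eps$ and $\eta^2$, and let $m=2\lceil\delta R\rceil$. Call $(x,w)$ \emph{good} if $(x+iw,x+(i+1)w)\in\cG$ for $0\leq i<m$. Let $G$ be a partner of $F$, and put $F_i=\hat F$ for even $i$, $F_i=\hat G$ for odd $i$. If $x\notin\hat F$ and $x+mw\in\hat F$, then $x+iw\notin F_i$ and $x+(i+1)w\in F_{i+1}$ for some $i$. By Lemma \ref{lem:inversions},
\begin{equation}\label{goodpairs}
\big|\{(x,w)\text{ good}:\ x\notin\hat F,\ x+mw\in\hat F\}\big|\leq C\delta\sigma^2R^{d-2},
\end{equation}
with $C$ independent of $\delta$.

Given a point $p$, consider the vectors $w$ with $1.1<|w|<1.2$. If $|p|\geq\eta R/2$, require also $\eta/4<w\cdot p/|p|<\eta/2$. These vectors form a set of measure at least $c(\eta)>0$. For each of them, $(p,w)$ and $(p-mw,w)$ are good. Indeed, if $|p|<\eta R/2$ the segments stay in $B_{\eta R}$, and otherwise the radial direction changes by $O(\delta/\eta)$ along them. By Lemma \ref{lem:near}, the $w$ for which $p+mw$ or $p-mw$ lies in $\hat F\triangle B_R$ have measure at most $2m^{-d}|\hat F\triangle B_R|=o(1)$. Discard them.

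If $p\in V\cap B_R$, then $p\notin\hat F$, and $p+mw\in\hat F$ for all remaining $w$. If $p\in V\setminus B_R$, then $p\in\hat F$ and $p-mw\notin\hat F$. So \eqref{goodpairs} gives $|V|\leq C\delta\sigma^2R^{d-2}$, and $\delta$ is arbitrarily small.
\end{proof}

For sets of depth $s$ we use the coordinates $x=(R-s+\sigma z)\omega$, $\omega\in S^{d-1}$. We say that a sequence $F$ of such sets has \emph{profile} $\phi\in L^2(S^{d-1})$ if there is a sequence $H\to\infty$, with $\sigma H=o(R)$, such that
\begin{gather}
\big|(F\triangle B_{R-s})\cap\{|z|>H\}\big|=o(\sigma^2R^{d-2}),\label{profile1}\\
\iint_{|z|\leq H}\big|\one_F-\one_{\{z<\phi(\omega)\}}\big|\,(1+|z|)\,dz\,d\omega\to0.\label{profile2}
\end{gather}

\begin{prop}\label{prop:profile}
Along a subsequence, $\Omega$, $A$ and $A'$ have a common profile.
\end{prop}

\begin{proof}
Lemma \ref{lem:decay} remains true if $\eps$ tends to $0$ slowly enough. This gives a sequence $H=\eps R/\sigma\to\infty$ for which the three sets satisfy \eqref{profile1}. Let $u_F(\omega,z)$ be the indicator of $F$ for $|z|\leq H$, extended by $\one_{\{z<0\}}$. For $|z|\leq H$ it is also the indicator of $\hat F$ at $(R+\sigma z)\omega$. By \eqref{sigma},
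\begin{equation}\label{mass}
\iint|u_F-\one_{\{z<0\}}|\,|z|\,dz\,d\omega\leq2 .
\end{equation}
Let $(\omega_\theta)_{\theta\in\R}$ be a uniformly chosen great circle of unit speed. For $t>0$ set
\[
f_{F,G}(\theta,t)=\int_{-H<z<H-t}\EE\big[(1-u_F(\omega_0,z))\,u_G(\omega_\theta,z+t)\big]\,dz .
\]

Take partners $F,F'$, and put $f=f_{F,F'}+f_{F',F}$ and $\bar f(\theta)=\int_0^{\eta/\sigma}f(\theta,t)\,dt$. If $\theta\in W=[1.13/R,1.17/R]$ and $0<t<\eta/\sigma$, the corresponding pairs of points belong to $\cG$. On these pairs, Lebesgue measure has density comparable to $\sigma^2R^{2d-2}\theta^{d-2}$, that is, to $\sigma^2R^d$. So Lemma \ref{lem:inversions} shows that the mean of $\bar f$ over $W$ is at most $CR^{-2}$.

Fix a small $\delta>0$ and let $m=\lceil\delta R\rceil$. Take either $m'=m$ and $G=F$, or $m'=m+1$ and $G=F'$. Along the great circle make $m$ steps of angle $\theta_1$ and then $m'$ steps of angle $-\theta_2$, raising $z$ by $t/(m+m')$ each time. Alternating between $F$ and $F'$ as in the previous proof, we get
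\[
f_{F,G}(m\theta_1-m'\theta_2,t)\leq m\,f\Big(\theta_1,\frac t{m+m'}\Big)+m'f\Big(\theta_2,\frac t{m+m'}\Big).
\]
Integrate over $0<t<2H$, noting that $2H/(m+m')\leq\eta/\sigma$. Then average over independent uniform $\theta_1,\theta_2\in W$. The right side becomes at most $Cm^2R^{-2}$, and $m\theta_1-m'\theta_2$ has density at least $c/\delta$ on $[0,\delta/50]$. Therefore
\begin{equation}\label{macro}
\frac1\delta\int_0^{\delta/50}\int_0^{2H}f_{F,G}(\theta,t)\,dt\,d\theta\leq C\delta^2,
\end{equation}
whenever $F$ and $G$ are equal or are partners.

Partition the sphere into cells $\Sigma$ of diameter at most $\delta/50$ and measure at least $c\delta^{d-1}$. Let $u_F^\Sigma(z)$ be the mean of $u_F(\cdot,z)$ over $\Sigma$. From \eqref{macro},
\begin{equation}\label{cells}
\sum_\Sigma|\Sigma|\iint_{-H<z_1<z_2<H}\big(1-u_F^\Sigma(z_1)\big)u_G^\Sigma(z_2)\,dz_1dz_2\leq C\delta^2 .
\end{equation}
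Let $v$ be the function equal to $-H+\int_{-H}^Hu_{A'}^\Sigma$ on $\Sigma$. Then
\[
\int_{-H}^z(1-u_{A'}^\Sigma)\geq z-v,\qquad\int_z^Hu_{A'}^\Sigma\geq v-z .
\]
Apply \eqref{cells} to the pairs $(A',F)$ and $(F,A')$. For each of the three sets $F$ we obtain
\begin{equation}\label{step}
\iint|u_F-\one_{\{z<v\}}|\,|z-v|\,dz\,d\omega\leq C\delta^2 .
\end{equation}

A subset of $\R$ of length $l$ contributes at least $l^2/4$ to the integral of $|z-v|$. Thus the lengths $l(\omega)=\int|u_F-\one_{\{z<v\}}|\,dz$ satisfy $\|l\|_2\leq C\delta$. In the space $\mathcal X=L^1((1+|z|)\,dz\,d\omega)$, \eqref{step} now gives
\[
\|u_F-\one_{\{z<v\}}\|_{\mathcal X}\leq C\delta(1+\|v\|_2).
\]
With \eqref{mass}, this implies $\frac12\|v\|_2^2\leq2+C\delta(1+\|v\|_2)$, so $\|v\|_2\leq C$.

For fixed $\delta$, the functions $\one_{\{z<v\}}-\one_{\{z<0\}}$ therefore lie in a compact subset of $\mathcal X$. As $\delta$ is arbitrary, the three functions $u_F-\one_{\{z<0\}}$ converge in $\mathcal X$, along a subsequence, to the same limit. The limit of $u_F$ is a limit of indicators of subgraphs, so it equals $\one_{\{z<\phi\}}$ for some $\phi$. By \eqref{mass}, $\phi\in L^2$.
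\end{proof}

\section{Proof of Theorem \ref{th:finite}}

Let $\psi$ be smooth. By \eqref{rho}, the sets $K_j^\psi$ have profile $\psi$, and $\rho+\alpha_j=\sigma(z-\psi+o(1))$ for $|z|\leq H$. In that region $dx=(1+o(1))\sigma R^{d-1}dz\,d\omega$. Suppose that $E_j$ has depth $\alpha_j$ and some profile $\phi$, and that $g$ is a bounded function on the sphere. Then \eqref{profile1} and \eqref{profile2} give $|E_j\triangle K_j^\psi|=O(\sigma R^{d-1})$ and
\begin{gather}
\frac1{\sigma R^{d-1}}\int\big(\one_{E_j}-\one_{K_j^\psi}\big)\,g(x/|x|)\,dx\to\<\phi-\psi,g\>,\label{lim1}\\
\frac1{\sigma^2R^{d-1}}\int_{E_j\triangle K_j^\psi}\min(|\rho+\alpha_j|,R)\,dx\to\frac12\|\phi-\psi\|_2^2 .\label{lim2}
\end{gather}

From now on $\cL$ denotes the weighted sum of the Lagrangians of the chains, and $\gamma$ the weighted sum of all their coefficients $\gamma_j$. By Lemma \ref{lem:curvature}, $\gamma>0$. Drop the nonnegative term $D^\psi$ in \eqref{calibration}, and use Lemma \ref{lem:symbol}, \eqref{lim1} and \eqref{lim2}. Any family $E$ whose sets have a common profile $\phi$ then satisfies
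\begin{equation}\label{variation}
\liminf\frac{\cL(E)-\cL(K^\psi)}{\sigma^2R^{d-3}}\geq\frac\gamma2\<\phi-\psi,\cJ\psi\>-C\|\phi-\psi\|_2^2,
\end{equation}
with $C$ independent of $\phi$ and $\psi$. No volume constraint was used here. We may therefore apply \eqref{variation} to compare $K^{(i+1)\psi/M}$ with $K^{i\psi/M}$. Summing over $0\leq i<M$ and letting $M\to\infty$, we get
\begin{equation}\label{smooth}
\liminf\frac{\cL(K^\psi)-\cL(K^0)}{\sigma^2R^{d-3}}\geq\frac\gamma4\<\psi,\cJ\psi\> .
\end{equation}

Now let $E$ be formed from $\Omega,A,A'$, with the profile $\phi$ of Proposition \ref{prop:profile}. By \eqref{sigma} and \eqref{lim2} with $\psi=0$, we have $\frac32\|\phi\|_2^2=1$. Since $|\Omega|=|B_R|$ and $\int_\Omega x/|x|\,dx=0$, \eqref{lim1} shows that $\phi$ is orthogonal to the spherical harmonics of degrees $0$ and $1$. On the harmonics of higher degree, $\cJ\geq d+1$.

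Let $\psi$ be a partial sum of the expansion of $\phi$ in spherical harmonics, so that $\<\phi-\psi,\cJ\psi\>=0$. By \eqref{contra}, $\cL(E)\leq\cL(K^0)$. Adding \eqref{variation} and \eqref{smooth} gives
\[
0\geq\frac{\gamma(d+1)}4\|\psi\|_2^2-C\|\phi-\psi\|_2^2 .
\]
As $\psi\to\phi$, the right side tends to $\gamma(d+1)/6>0$. This contradiction proves Theorem \ref{th:finite}.\qed

\section{Survival for long times}

We now prove Theorem \ref{th:main}. Let $\nu$ be regular, let $n_0$ be as in Proposition \ref{prop:monotone}, and put
\[
\kappa=\tfrac12\,\PP(\xi\cdot\e\leq-3/4)^{4n_0}.
\]
Choose $R_0$, large compared with $n_0$, such that Theorem \ref{th:finite} applies with this $\kappa$ whenever $2\leq n<2n_0$ and $R\geq R_0$. Fix $R\geq R_0$, write $B=B_R$, and let $|\Omega|=|B|$.

We use the classical comparison of concentrations. For $f\geq0$ on $\Omega$ and $F\geq0$ on $B$, write $f\prec F$ if $\int_Af\leq\int_{A^*}F$ for all $A\subset\Omega$. Call $F\in L^2(B)$ \emph{admissible} if it is nonnegative, nonzero, radially nonincreasing, and $T_B^2F\leq F$. The function $\one_B$ is admissible. Every admissible function can be written as $F=\int\one_{B_a}\,dm(a)$, with a measure $m$ on $(0,R]$.

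\begin{lem}\label{lem:atom}
If $F$ is admissible, then $F>0$ on $B$ and
\[
m(\{R\})\geq2\kappa\,m\big((R-2n_0,R]\big)>0 .
\]
\end{lem}

\begin{proof}
We have $F\geq T_B^{2k}F$ for all $k$. From any point of $B$, the walk can reach any neighbourhood of $0$ in an even number of steps without leaving $B$. Hence $F>0$.

Now start from a point $x\in B$ near $\partial B$. With probability $2\kappa$, the first $4n_0$ steps all satisfy $\xi_i\cdot x/|x|\leq-3/4$. In that case $|x+X_k|\leq|x|-k/2$ for $k\leq4n_0$, so the walk stays in $B$ and ends in $B_{R-2n_0}$. Thus $F(x)\geq2\kappa\,m((R-2n_0,R])$ for almost every such $x$. Let $|x|\to R$.
\end{proof}

Level sets of $F$ which lie deep inside $B$ will be handled by the Riesz inequality. For the others, the atom at $R$ supplies the term $\kappa\one_\Omega$ required in Theorem \ref{th:finite}.

\begin{prop}\label{prop:block}
Let $n_0\leq n<2n_0$, let $F$ be admissible, and let $f\prec F$. If $A'\subset\Omega$ and $|A'|=|B_b|$, then
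\begin{equation}\label{block}
\int_{A'}T_\Omega^nf\leq\int_{B_b}T_B^nF .
\end{equation}
The inequality is strict if $b>R-n+1$ and $\Omega$ is not a ball. Moreover $T_B^nF$ is admissible.
\end{prop}

\begin{proof}
Put $h=T_\Omega^n\one_{A'}$. For $0<a\leq R$ choose $A_a\subset\Omega$ with $|A_a|=|B_a|$ and $\int_{A_a}h=\int_{B_a}h^*$. Define
\[
\Gamma(a)=\<\one_{B_a},T_B^n\one_{B_b}\>-\<\one_{A_a},T_\Omega^n\one_{A'}\> .
\]
Applying $f\prec F$ to the level sets of $h$ gives $\<f,h\>\leq\<F,h^*\>$. So the right side of \eqref{block} exceeds the left side by at least $\int\Gamma\,dm$.

Suppose that $\min(a,b)\leq R-n+1$. A path of $n$ steps from $B_a$ to $B_b$ then stays in $B$. By Proposition \ref{prop:monotone} and the Riesz inequality,
\[
\<\one_{A_a},T_\Omega^n\one_{A'}\>\leq\<\one_{A_a},p_n*\one_{A'}\>\leq\<\one_{B_a},p_n*\one_{B_b}\>=\<\one_{B_a},T_B^n\one_{B_b}\> ,
\]
so $\Gamma(a)\geq0$. This proves \eqref{block} when $b\leq R-n+1$.

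If $a,b>R-n+1$, Theorem \ref{th:finite} gives $\Gamma(a)+\kappa\Gamma(R)\geq0$. Taking $a=R$, we see that $\Gamma(R)\geq0$, with strict inequality if $\Omega$ is not a ball. By Lemma \ref{lem:atom},
\[
\int\Gamma\,dm\geq\Big(m(\{R\})-\kappa\,m\big((R-n+1,R)\big)\Big)\Gamma(R)\geq\tfrac12m(\{R\})\Gamma(R).
\]
This gives \eqref{block} and its strict form.

The function $G=T_B^nF$ is radial and nonzero, and $T_B^2G\leq G$. The case $\Omega=B$, $f=F$ of \eqref{block} says that centred balls maximize the integral of $G$ among subsets of $B$ of given volume. Hence $G$ is radially nonincreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For $2\leq N<n_0$, both inequalities in (i) are cases of Theorem \ref{th:finite} with $A=A'=\Omega$. Every $N\geq n_0$ is a sum of integers in $[n_0,2n_0)$. Start from $\one_\Omega\prec\one_B$ and apply Proposition \ref{prop:block} once for each of them, taking $A'=\Omega$ the last time. This gives $P_N(\Omega)<P_N(B)$.

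For $N\geq n_0$, Proposition \ref{prop:monotone} expresses $p_N$ as a superposition of the functions $\one_{B_t}$, with positive weight on every interval in $(0,N)$. The Riesz inequality and Burchard's theorem then give $\tilde P_N(\Omega)<\tilde P_N(B)$, for every $R>0$. This proves (i) and the last assertion of the theorem.

The third functional in \eqref{functionals} gives $(P_1+P_2)(\Omega)<(P_1+P_2)(B)$. The walk leaves the bounded set $B$ in finite mean time, so (ii) follows by adding the inequalities for $N\geq3$.

It remains to prove (iii), and we may assume $\lambda(\Omega)>0$. The operators $T_\Omega$ and $T_B$ are compact, self-adjoint and positivity preserving, so their norms are eigenvalues with nonnegative eigenfunctions. Let $u$ be such an eigenfunction for $\Omega$, and fix an even $n\in[n_0,2n_0)$. As $k\to\infty$, the admissible functions $\lambda(B)^{-kn}T_B^{kn}\one_B$ converge in $L^2$ to the projection $U$ of $\one_B$ on $\ker(T_B^2-\lambda(B)^2)$. This projection is nonzero, so $U$ is admissible and $T_B^nU=\lambda(B)^nU$.

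Suppose first that $|\{u>0\}|>|B_{R-n+1}|$. Choose $g$ on $\Omega$, equimeasurable with $U$ and ordered like $u$. Then $g\prec U$ and $\<g,u\>=\<U,u^*\>>0$. Apply Proposition \ref{prop:block} to the sets $\{u>t\}$, noting that it is strict for small $t$. We get
\[
\lambda(\Omega)^n\<g,u\>=\int_0^\infty\int_{\{u>t\}}T_\Omega^ng\;dx\,dt<\lambda(B)^n\<U,u^*\>,
\]
and so $\lambda(\Omega)<\lambda(B)$.

Otherwise $u^*$ vanishes outside $B_{R-n+1}$, and the Riesz inequality gives
\[
\lambda(\Omega)^n\|u\|_2^2\leq\<u,p_n*u\>\leq\<u^*,p_n*u^*\>=\<u^*,T_B^nu^*\>\leq\lambda(B)^n\|u\|_2^2 .
\]
Equality in the last step would imply $T_B^2u^*=\lambda(B)^2u^*$. Then $u^*$ would be admissible, hence positive on $B$ by Lemma \ref{lem:atom}, which it is not. So $\lambda(\Omega)<\lambda(B)$ in this case too.
\end{proof}

\end{document}
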